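\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cs}{\mathbf{Cs}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\Zg}{\mathfrak{Z}_{\mathrm{gen}}(U(n))}
\newcommand{\Og}{\Omega_{\mathrm{gen}}(U(n))}
\newcommand{\Tg}{\mathrm{Temp}_{\mathrm{gen}}(U(n))}
\newcommand{\Tdist}{\mathrm{Temp}_H(G)}

\title{A short proof of the trace Paley--Wiener theorem for $\mathrm{GL}_n(F)\backslash \mathrm{GL}_n(E)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

A scalar Paley--Wiener theorem says which functions on a spectrum arise by evaluating a family of distributions on a test function. For the characters of a reductive $p$-adic group this is the theorem of Bernstein, Deligne and Kazhdan \cite{BDK}, and for the Bessel distributions of a quasi-split group it is due to Beuzart-Plessis \cite[\S 2.4]{BPHerm}. Coutens \cite{Cou} has recently treated the symmetric space $\mathrm{GL}_n(F)\backslash\mathrm{GL}_n(E)$ attached to a quadratic extension $E/F$ of non-Archimedean local fields. We give a simpler proof of that result.

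Put $G=\mathrm{GL}_n(E)$ and $H=\mathrm{GL}_n(F)$. Base change from the quasi-split unitary group, stable for odd $n$ and unstable for even $n$, is a bijection $BC_n$ from the generic tempered dual $\Tg$ onto the set $\Tdist$ of $H$-distinguished irreducible tempered representations. On the Whittaker model of $\pi\in\Tdist$, integration over the mirabolic subgroup of $H$ defines an $H$-invariant form $\beta$. Pairing $\beta$ with a Whittaker functional gives a relative character $I_\pi$. Let $\Zg$ be the algebra of regular functions on the variety of generic cuspidal supports of $U(n)$ that vanish on all but finitely many components. We prove the following statement (Theorem~\ref{main}), which is the main theorem of \cite{Cou}.

\begin{thm}
Restriction to $\Tg$ identifies $\Zg$ with the space
\[
\bigl\{\rho\in\Tg\mapsto I_{BC_n(\rho)}(f),\ f\in C_c^\infty(G)\bigr\}.
\]
\end{thm}

The difficulty is that, on a representation $\delta_1|\det|^{\lambda_1}\times\cdots\times\delta_r|\det|^{\lambda_r}$ induced from discrete series, convergence of $\beta$ is only guaranteed when $\Re\lambda_i>-1/2$ for all $i$. One must show that $I_\pi(f)$ continues without poles. One must also show that the continuation has the right value at tempered representations, such as Steinberg representations, whose cuspidal support lies outside this range.

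The proof in \cite{Cou}, the only earlier one that we know of, expresses $\beta$ as an Asai zeta integral and continues it by Bernstein's principle. It excludes poles by studying the polar divisors of the Asai $L$-factor and applying Hartogs' lemma. It then identifies the values through a multiplicity one theorem for reducible induced representations. Our proof uses none of these tools. It rests on two observations.
\begin{enumerate}
\item Suppose that $\delta_1$ is supercuspidal. If a section vanishes on the closed mirabolic orbit of the corresponding Grassmannian, then $\beta$ converges on it with \emph{no condition on $\lambda_1$}.
\item By a partition of unity, every section is a sum of translates of such sections by permutation matrices, and these matrices lie in $H$.
\end{enumerate}
Wherever $\beta$ is $H$-invariant, the translations can be dropped. This gives a convergent integral for the continuation of $I_\pi(f)$, which both excludes the poles and computes the values.

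We also shorten the proof that base change is a closed immersion on generic cuspidal supports. The combinatorics of segments in \cite{Cou} is replaced by a parity count. For this we quote the reducibility theorems of M\oe glin and Shahidi, where \cite{Cou} quotes the characterization of generic parameters by the adjoint $L$-factor.

Several ingredients are borrowed. The decomposition of an induced representation along the two mirabolic orbits is due to Bernstein and Zelevinsky \cite{BZ}. The control of Whittaker functions by Jacquet modules or derivatives is classical \cite{CS,JS,CPS}, and Lemma~\ref{local} is a form of an argument of Gelfand and Kazhdan \cite{GK}. From \cite{Cou} we keep the idea of reordering the inducing data, the polynomial identity in Proposition~\ref{immersion}, and the plan of deducing surjectivity from the action of the Bernstein center. For principal series, Wang \cite{Wang} compares the Asai integral with an integral over an open $H$-orbit; that construction is different from ours and is not used here.

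Sections~2 and~3 contain the notation and the results that we quote. Section~\ref{cusp} proves the closed immersion. The two observations above are established in Section~\ref{families} and combined in Proposition~\ref{key}. The theorem is deduced in Section~\ref{PW}. No result of \cite{Cou} is assumed.

\section{Notation}

\begin{itemize}
\item The Galois involution of $E/F$ is $c$. The residue fields of $F$ and $E$ have $q$ and $q_E$ elements. We fix a uniformizer $\varpi$ of $F$, so that $|\varpi|_E=q^{-2}$, and a non-trivial character $\psi$ of $E/F$.
\item We write $G_k=\mathrm{GL}_k$, embedded in the upper left corner of $G_n$ for $k\le n$. In $G_k$, $N_k$ is the upper unitriangular subgroup and $P_k$ is the subgroup of matrices with last row $(0,\dots,0,1)$. We put $N=N_n(E)$ and $\psi_n(u)=\psi(\sum u_{i,i+1})$ for $u\in N$.
\item The span of the first $k$ standard column vectors in $E^n$ is $E^k$. Its stabilizer in $G$ is $Q_k$, with unipotent radical $U_k$.
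\item Representations are smooth and complex. Supercuspidal representations are understood to be irreducible, and discrete series to be irreducible and unitary. We put $\nu=|\det|_E$ and $\pi^*=(\pi^\vee)^c$. Central characters are written $\omega_\pi$ and right translation is written $R$.
\item Normalized induction from standard parabolic subgroups is written $\times$ for general linear groups and $\rtimes$ for unitary groups.
\item The character $\eta'_n$ of $E^\times$ is trivial for odd $n$, and is a fixed extension of the quadratic character of $E/F$ for even $n$. We view it as a character of each $G_k(E)$ through the determinant. It is unitary and fixed by $*$. The map $BC_n$ is stable base change twisted by $\eta'_n$.
\item We fix a Whittaker datum of $U(n)$. It induces one on each standard Levi subgroup.
\item For a reductive group $G'$, $\Omega(G')$ is the variety of cuspidal supports and $\Cs$ is the cuspidal support map. The algebra $\mathfrak Z(G')$ consists of the regular functions on $\Omega(G')$ supported on finitely many components; it acts on $C_c^\infty(G')$ \cite{Ber}. Points of $\Omega(G)$ are written as formal sums of supercuspidal representations.
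\end{itemize}

\section{Preliminaries}

The references below, like those used in \cite{Cou} to define $BC_n$, are mostly written for fields of characteristic zero. The characteristic plays no other role in this paper.

\subsection{Representations of $\mathrm{GL}_n$}

We use three standard facts from \cite[\S 9]{Zel} and \cite{Rod}.
\begin{itemize}
\item[(R1)] The discrete series are the representations $\St_k(\tau)$, with $\tau$ unitary supercuspidal and $k\ge1$. Here $\St_k(\tau)$ is the unique irreducible quotient of $\tau\nu^{-a}\times\tau\nu^{1-a}\times\cdots\times\tau\nu^{a}$, where $a=(k-1)/2$. We have $\St_k(\tau)^*=\St_k(\tau^*)$. For $k\geq2$, $\St_k(\tau)$ is a quotient of each of
\[
\tau\nu^{-a}\times\St_{k-1}(\tau)\nu^{1/2},\quad
\St_{k-1}(\tau)\nu^{-1/2}\times\tau\nu^{a},\quad
\tau\nu^{-a}\times\St_{k-2}(\tau)\times\tau\nu^{a},
\]
where a factor $\St_0(\tau)$ is omitted.
\item[(R2)] Let $\delta$ be a discrete series of $G_m(E)$ and $0\le j\le m$. Its normalized Jacquet module for the standard parabolic subgroup of type $(j,m-j)$ is either zero or an irreducible representation $\delta'\boxtimes\delta''$ with $|\omega_{\delta'}(\varpi)|\le1$.
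\item[(R3)] Let $\delta_1,\dots,\delta_r$ be discrete series. The Whittaker functionals on $\delta_1\nu^{\lambda_1}\times\cdots\times\delta_r\nu^{\lambda_r}$ form a line. If $|\Re\lambda_i|<1/2$ for all $i$, this representation is irreducible and independent of the order of the factors. The irreducible tempered representations are the products $\delta_1\times\cdots\times\delta_r$. Each $x\in\Omega(G)$ is the cuspidal support of exactly one irreducible generic representation $\pi_x$.
\end{itemize}

\subsection{Whittaker models}

The \emph{stable integral} $\int_N^*$ of a smooth function is the common value, when there is one, of its integrals over all sufficiently large compact-open subgroups of $N$.

\begin{prop}[Lapid--Mao {\cite[Proposition 2.3]{LM}}]\label{stable}
Let $\pi$ be an irreducible representation of $G$, and let $v\in\pi$ and $v^\vee\in\pi^\vee$ be fixed by a compact-open subgroup $K$. The integral
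\[
\int_N^*\langle\pi(u)v,v^\vee\rangle\,\psi_n(u)^{-1}du
\]
stabilizes at a subgroup depending only on $K$. It is a Whittaker functional in $v$. As a bilinear form, it is non-zero if and only if $\pi$ is generic.
\end{prop}

For $\pi$ of finite length and $f\in C_c^\infty(G)$, set
\[
W_{f,\pi}(g)=\int_N^*\mathrm{Trace}\bigl(\pi(ug)\pi(f)\bigr)\,\psi_n(u)^{-1}du.
\]
This function is denoted $W^1_{f,\pi}$ in \cite{Cou}. Traces are additive and non-generic constituents contribute zero. Hence, if $\pi$ is an induced representation as in (R3) with cuspidal support $x$, then
\begin{equation}\label{support}
W_{f,\pi}=W_{f,\pi_x}\in\Wh(\pi_x,\psi_n),
\end{equation}
where $\Wh(\pi_x,\psi_n)$ is the Whittaker model. For a compactly supported measure $\xi$ on $G$ and $z\in\mathfrak Z(G)$, the definition gives
\begin{equation}\label{equiv}
W_{\xi*f,\pi_x}=R(\xi)W_{f,\pi_x},\qquad W_{z\cdot f,\pi_x}=z(x)W_{f,\pi_x}.
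\end{equation}
The operator $\pi_x(f)$ can be any smooth operator of rank one, so $W_{f,\pi_x}(1)\ne0$ for some $f$. By irreducibility, $f\mapsto W_{f,\pi_x}$ is then onto $\Wh(\pi_x,\psi_n)$. Finally, for fixed $f$, the operator $\pi_x(f)$ vanishes for $x$ outside finitely many components \cite{Ber}, and so does $W_{f,\pi_x}$.

\subsection{Distinction and base-change}

For a Whittaker function $W$, put
\[
\beta(W)=\int_{N_n(F)\backslash P_n(F)}W(p)\,dp=\int_{N_{n-1}(F)\backslash G_{n-1}(F)}W(h)\,dh .
\]

\begin{definition}
An irreducible generic representation $\pi$ of $G$ is \emph{$\beta$-distinguished} if $\beta$ converges absolutely on $\Wh(\pi,\psi_n)$ and is $H$-invariant there.

A \emph{distinguished datum} is a sequence $(\delta_1,\dots,\delta_r)$ of discrete series of total degree $n$, together with an involution $\epsilon$ of $\{1,\dots,r\}$, such that $\delta_{\epsilon(i)}=\delta_i^*$ for all $i$ and $\delta_i$ is distinguished whenever $\epsilon(i)=i$.
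\end{definition}

The next two facts underlie the statement of the theorem.
\begin{itemize}
\item[(B1)] A tempered representation $\delta_1\times\cdots\times\delta_r$ is distinguished if and only if the $\delta_i$ form a distinguished datum for some $\epsilon$, and if and only if its Langlands parameter is conjugate-orthogonal (\cite{Mat}; see also \cite{MatBC}). The map $BC_n$ is a bijection from $\Tg$ onto the set of these representations. It sends a discrete series to a product of pairwise distinct distinguished discrete series (\cite{Mok}, \cite[Theorem 8.1]{GGP}, \cite{Kon}).
\item[(B2)] Every $\pi\in\Tdist$ is $\beta$-distinguished \cite[\S 4]{Off}.
\end{itemize}
The sign of the parameter of $\St_k(\tau)$ depends only on $\tau$ and the parity of $k$. So if $\St_k(\tau)$ is distinguished, then $\tau^*=\tau$ and, for $k\ge3$, $\St_{k-2}(\tau)$ is distinguished.

We write $[\tau_1,\dots,\tau_p;\sigma]\in\Omega(U(n))$ for the class of the supercuspidal representation
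\[
\tau_1(\eta_n')^{-1}\boxtimes\cdots\boxtimes\tau_p(\eta_n')^{-1}\boxtimes\sigma
\]
of a Levi subgroup $G_{d_1}(E)\times\cdots\times G_{d_p}(E)\times U(m)$. Two such symbols agree exactly when they differ by a permutation of the $\tau_i$ and by replacing some $\tau_i$ with $\tau_i^*$. The subvariety $\Og$ is the union of the components on which $\sigma$ is generic. It contains the cuspidal support of every generic representation \cite{Rod}. Define a morphism
\[
\iota:\Og\to\Omega(G),\qquad [\tau_1,\dots,\tau_p;\sigma]\mapsto\sum_{i=1}^p(\tau_i+\tau_i^*)+\Cs(BC_m(\sigma)).
\]
\begin{itemize}
\item[(B3)] For $\rho\in\Tg$, we have $\Cs(BC_n(\rho))=\iota(\Cs(\rho))$ \cite[\S\S 5.3--5.4]{Moe}.
\item[(B4)] Let $\sigma$ be a supercuspidal representation of $U(m)$ and let $\tau$ be unitary supercuspidal. Consider $\tau(\eta'_m)^{-1}\nu^s\rtimes\sigma$ for real $s\geq0$. If $\St_k(\tau)$ is a factor of $BC_m(\sigma)$ and $k\ge1$ is maximal with this property, then this representation is reducible at $s=(k+1)/2$ (M\oe glin \cite{Moe}, \cite[\S 3.2]{Moe2}). If $\sigma$ is generic, it can only be reducible at $s\in\{0,1/2,1\}$ (Shahidi \cite[Theorem 8.1]{Sha}; see \cite[Proposition 4.31]{ACS} for unitary groups).
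\end{itemize}

\section{Cuspidal support and base-change}\label{cusp}

We begin with a well-known consequence of (B4); compare the proof of \cite[Corollary 4.9]{Oi}.

\begin{lem}\label{gencusp}
If $\sigma$ is a generic supercuspidal representation of $U(m)$, then $BC_m(\sigma)$ is a product of pairwise distinct distinguished supercuspidal representations.
\end{lem}

\begin{proof}
The center of $U(m)$ is compact, so $\sigma$ is a discrete series. By (B1), $BC_m(\sigma)$ is a product of distinct distinguished representations $\St_k(\tau)$. By (B4), $(k+1)/2\le1$ for each of them, that is, $k=1$.
\end{proof}

\begin{prop}\label{immersion}
Each component of $\Omega(G)$ receives only finitely many components of $\Og$, and the pullback $\iota^*:\mathfrak Z(G)\to\Zg$ is surjective.
\end{prop}

\begin{proof}
Let $\mathfrak o$ be an orbit of supercuspidal representations under unramified twists. A base point $\tau$ gives a coordinate $y:\mathfrak o\xrightarrow{\sim}\C^\times$, namely $y(\tau\nu^s)=q_E^{-ds}$, where $d$ is the number of unramified characters fixing $\tau$. If $\mathfrak o^*=\mathfrak o$, then $\tau^*=\tau\nu^{2s}$ for some $s$, and $\tau\nu^s$ is fixed by $*$. We take this as the base point, so that $*$ acts by $y\mapsto y^{-1}$ and has two fixed points. For $x\in\Omega(G)$, put
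\[
\chi_{\mathfrak o}(x)=\prod_{\tau\in x\cap\mathfrak o}(T-y(\tau))\in\C[T],
\]
with multiplicities. On each component of $\Omega(G)$, the coefficients of this polynomial and the inverse of its constant term are regular functions.

Let $x=[\tau_1,\dots,\tau_p;\sigma]\in\Og$ and $x_0=\Cs(BC_m(\sigma))$. By Lemma~\ref{gencusp}, $x_0$ is the sum of those $\tau=\tau^*$ that have odd multiplicity in $\iota(x)$. Thus $\iota(x)$ determines $x_0$, hence $\sigma$ by (B1), hence $\sum(\tau_i+\tau_i^*)$, hence $x$. So $\iota$ is injective. Moreover, a given component of $\Omega(G)$ allows only finitely many $x_0$, and together with $x_0$ it determines the component of $x$. This proves the first assertion.

Now let $\Omega$ be the component of $x$. Choose one orbit $\mathfrak o$ in each pair $\{\mathfrak o,\mathfrak o^*\}$ and arrange that each $\tau_i$ lies in a chosen orbit. Then $\Omega$ is a product over the chosen orbits. If $y_1,\dots,y_e$ are the coordinates of the $\tau_i$ in $\mathfrak o$, the corresponding factor is as follows.
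\begin{itemize}
\item If $\mathfrak o\neq\mathfrak o^*$, it is $(\C^\times)^e/S_e$. Its functions are generated by the coefficients of $\prod(T-y_j)=\chi_{\mathfrak o}(\iota(x))$ and the inverse of the constant term.
\item If $\mathfrak o=\mathfrak o^*$, it is $(\C^\times)^e/(S_e\ltimes\{\pm1\}^e)$. Its functions are generated by the coefficients of $B(T)=\prod(T-y_j-y_j^{-1})$, and
\[
\chi_{\mathfrak o}(\iota(x))=\chi_{\mathfrak o}(x_0)\,T^eB(T+T^{-1}).
\]
Since $x_0$ is constant on $\Omega$, the right-hand side is an injective linear function of $B$. So the coefficients of $B$ are linear combinations of those of $\chi_{\mathfrak o}(\iota(x))$.
\end{itemize}
Hence $\iota|_\Omega$ is a closed immersion. Distinct components have disjoint images, and the Chinese remainder theorem gives the surjectivity.
\end{proof}

\section{Algebraic families of representations}\label{families}

\subsection{Families of Whittaker functions}

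Fix discrete series $\delta_i$ of $G_{n_i}(E)$, with $n_1+\dots+n_r=n$, and let $Q$ be the standard parabolic subgroup of type $(n_1,\dots,n_r)$. For $\lambda\in\C^r$ put
\[
\Pi_\lambda=\delta_1\nu^{\lambda_1}\times\cdots\times\delta_r\nu^{\lambda_r},\qquad A=\C[q_E^{\pm\lambda_1},\dots,q_E^{\pm\lambda_r}].
\]
Viewing the $\nu^{\lambda_i}$ as characters with values in $A^\times$, the same induction defines a smooth $A[G]$-module $\Pi$ whose specializations are the $\Pi_\lambda$. As a representation of $G_n(\mathcal O_E)$ it is $\Pi_0\otimes A$.

Let $\Wh$ be the span of the $A$-valued functions $g\mapsto\Lambda(\Pi(g)v)$, where $v\in\Pi$ and $\Lambda:\Pi\to A$ is an $A$-linear Whittaker functional. We write $W_\lambda$ for the specialization of $W\in\Wh$ at $\lambda$.

\begin{lem}\label{family}
For every $f\in C_c^\infty(G)$ there is $W\in\Wh$ such that $W_\lambda=W_{f,\Pi_\lambda}$ for all $\lambda$.
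\end{lem}

\begin{proof}
Let $f$ be bi-invariant under an open subgroup $K$ of $G_n(\mathcal O_E)$. Take a basis $(e)$ of $\Pi_0^K$, with dual basis $(e^\vee)$ of $K$-invariant linear forms, extended $A$-linearly to $\Pi$. For $v\in\Pi$, the integral of $\langle\Pi(u)v,e^\vee\rangle\psi_n(u)^{-1}$ over a compact-open subgroup of $N$ lies in $A$. For imaginary $\lambda$, $\Pi_\lambda$ is irreducible, so these integrals stabilize uniformly by Proposition~\ref{stable}. An element of $A$ is determined by its values at imaginary $\lambda$. The integrals therefore stabilize in $A$, and their stable value is an $A$-linear Whittaker functional $\Lambda_e(v)$. Take $W(g)=\sum_e\Lambda_e(\Pi(g)\Pi(f)e)$.
\end{proof}

\subsection{A partition of unity}

The coset $Qg$ corresponds to the flag $Y_i(g)=g^{-1}E^{n_1+\dots+n_i}$, $0\le i\le r$. Let
\[
\Pi^\circ=\{v\in\Pi:\ v(g)=0\text{ whenever }Y_1(g)\subset E^{n-1}\}.
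\]
This submodule is stable under $P_n(E)$, because $P_n(E)$ preserves $E^{n-1}$. Define $\Wh^\circ\subset\Wh$ in the same way as $\Wh$, but with $v\in\Pi^\circ$. For $1\le j\le n$, let $w_j\in H$ be the permutation matrix exchanging $j$ and $n$.

\begin{lem}\label{partition}
We have $\Wh=\sum_{j=1}^nR(w_j)\Wh^\circ$.
\end{lem}

\begin{proof}
The coordinate hyperplanes $w_jE^{n-1}$ have zero intersection. So the open sets $O_j=\{Qg:\ Y_1(g)\not\subset w_jE^{n-1}\}$ cover the compact, totally disconnected space $Q\backslash G$. Partition $Q\backslash G$ into compact-open sets $C_j\subset O_j$. Every $v\in\Pi$ equals $\sum_j\mathbf 1_{C_j}v$. Since $Y_1(gw_j)=w_jY_1(g)$, the section $\Pi(w_j)(\mathbf 1_{C_j}v)$ lies in $\Pi^\circ$. Hence $\Pi=\sum_j\Pi(w_j)\Pi^\circ$.
\end{proof}

\subsection{The functional $\beta$ in families}

Consider the two convex domains
\[
D=\{\lambda:\ \Re\lambda_i>-\tfrac12\text{ for all }i\}\ \subset\ D^\circ=\{\lambda:\ \Re\lambda_i>-\tfrac12\text{ for all }i\ge2\}.
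\]
We call a function on one of them \emph{rational without poles} if it is a quotient of two elements of $A$ whose denominator has no zero in that domain.

\begin{lem}\label{conv}
\begin{enumerate}
\item For $W\in\Wh$, the integral $\beta(W_\lambda)$ converges absolutely on $D$ and is rational without poles there.
\item If $\delta_1$ is supercuspidal and $W\in\Wh^\circ$, the same holds on $D^\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts together, and may assume that $W(g)=\Lambda(\Pi(g)v)$. For $1\le k\le n-1$, put
\[
t_k=\mathrm{diag}(\varpi 1_k,1_{n-k}),\qquad T_k=q^{k(n-1-k)}\,\Pi(t_k).
\]
The scalar is the inverse of the modulus character of the Borel subgroup of $G_{n-1}(F)$ at $t_k$. For $m\in\mathbb Z^{n-1}$, put $\gamma_v(m)=\Lambda(T_1^{m_1}\cdots T_{n-1}^{m_{n-1}}v)$. By the Iwasawa decomposition, up to a positive constant,
\[
\beta(W)=\int_{G_{n-1}(\mathcal O_F)}\sum_{m}\gamma_{\Pi(h)v}(m)\,dh .
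\]
There are finitely many vectors $\Pi(h)v$ here, and they lie in $\Pi^\circ$ if $v$ does. So it suffices to treat the series $\sum_m\gamma_v(m)$.

For $u\in U_k$ we have $\gamma_{\Pi(u)v}(m)=\psi(\varpi^{m_k}u_{k,k+1})\gamma_v(m)$. Let $\Pi(U_k)$ be the span of all $\Pi(u)v'-v'$ with $u\in U_k$ and $v'\in\Pi$. The identity has two consequences, both uniform in the coordinates of $m$ other than $m_k$:
\begin{itemize}
\item[(a)] for any $v$, $\gamma_v(m)=0$ when $m_k$ is sufficiently negative, since $v$ is smooth;
\item[(b)] for $v\in\Pi(U_k)$, $\gamma_v(m)=0$ when $m_k$ is sufficiently large.
\end{itemize}

We next apply the geometric lemma \cite[2.12 and Theorem 5.2]{BZ}, which is functorial and hence $A$-linear. The $Q_k$-orbits on $Q\backslash G$ are indexed by the integers
\[
k_i=\dim(Y_i\cap E^k)-\dim(Y_{i-1}\cap E^k),\qquad 0\le k_i\le n_i,\quad \textstyle\sum k_i=k.
\]
Filtering sections by their support gives a filtration of $\Pi/\Pi(U_k)$ with one graded piece for each orbit. That piece is induced from the Jacquet modules $\delta_i'\boxtimes\delta_i''$ of type $(k_i,n_i-k_i)$ of the $\delta_i$, twisted by $\nu^{\lambda_i}$, with the $\delta_i'$ placed in the block $G_k(E)$. The square root of the modulus character of $Q_k$ at $t_k$ is $q^{-k(n-k)}$. So, if the piece is non-zero, $T_k$ acts on it by the scalar
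\begin{equation}\label{theta}
\theta=\prod_{i=1}^r\omega_{\delta_i'}(\varpi)\,q^{-k_i(1+2\lambda_i)}\in A .
\end{equation}
In part 1, let $\Theta_k$ be the list of all these scalars. By (R2), they satisfy $|\theta|<1$ on $D$.

In part 2, $v$ vanishes on the closed set $\{Y_1\subset E^k\}$, which is the union of the orbits with $k_1=n_1$. The orbits with $0<k_1<n_1$ contribute zero, because $\delta_1$ is supercuspidal. The image of $v$ thus lies in a submodule filtered by the pieces with $k_1=0$, and we let $\Theta_k$ list the scalars of these pieces only. They do not involve $\lambda_1$, so they satisfy $|\theta|<1$ on $D^\circ$.

In both cases $\prod_{\theta\in\Theta_k}(T_k-\theta)v\in\Pi(U_k)$. The operators $T_l$ commute and preserve $\Pi(U_k)$. Hence $v'=\prod_k\prod_{\theta\in\Theta_k}(T_k-\theta)v$ lies in every $\Pi(U_k)$, and $\gamma_{v'}$ has finite support by (a) and (b). By (a), $Z_v(X)=\sum_m\gamma_v(m)X^m$ is a formal Laurent series, and $Z_{T_kv}=X_k^{-1}Z_v$. Therefore
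\[
Z_v(X)=\frac{L(X)}{\prod_k\prod_{\theta\in\Theta_k}(1-\theta X_k)},\qquad L\in A[X_1^{\pm1},\dots,X_{n-1}^{\pm1}].
\]
Where all $|\theta|<1$, the geometric series converge absolutely at $X=(1,\dots,1)$. This gives both the convergence and the required formula.
\end{proof}

\begin{prop}\label{key}
Suppose that $\delta_1$ is supercuspidal, and let $f\in C_c^\infty(G)$. There is a function $J_f$ on $D^\circ$, rational without poles, such that
\[
J_f(\lambda)=\beta(W_{f,\pi})
\]
whenever $\lambda\in D^\circ$ and $\pi$ is a $\beta$-distinguished quotient of $\Pi_\lambda$.
\end{prop}

\begin{proof}
By Lemmas~\ref{family} and~\ref{partition}, there are $W_j\in\Wh^\circ$ with $W_{f,\Pi_\lambda}=\sum_jR(w_j)W_{j,\lambda}$ for all $\lambda$. Put $J_f(\lambda)=\sum_j\beta(W_{j,\lambda})$. By Lemma~\ref{conv}, it is rational without poles on $D^\circ$.

Let $\lambda$ and $\pi$ be as in the statement. The Whittaker functionals on $\Pi_\lambda$ form a line, so they all factor through the generic quotient $\pi$. Thus each $W_{j,\lambda}$ lies in $\Wh(\pi,\psi_n)$, where $\beta$ is invariant under $w_j\in H$. Hence $J_f(\lambda)=\beta(W_{f,\Pi_\lambda})$, and $W_{f,\Pi_\lambda}=W_{f,\pi}$ by \eqref{support}.
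\end{proof}

\subsection{Localizing Whittaker functions}

The next lemma is needed only for surjectivity.

\begin{lem}\label{local}
Let $K$ be a compact-open subgroup of $P_n(E)$. There are a compactly supported measure $\xi$ on $N$ and a non-empty compact-open set $C\subset N_n(F)\backslash P_n(F)$ such that
\[
(R(\xi)W)|_{P_n(F)}=W(1)\,\mathbf 1_C
\]
for every function $W$ on $P_n(E)$ that is left $(N,\psi_n)$-equivariant and right $K$-invariant.
\end{lem}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. The statement for $P_{n-1}$ gives $\xi'$ and $C'$ such that $W'=R(\xi')W$ restricts to $W(1)\mathbf 1_{C'}$ on $P_{n-1}(F)$. The function $W'$ is right invariant under a compact-open subgroup $K'$ of $G_{n-1}(F)$ that does not depend on $W$.

Let $e=(0,\dots,0,1)\in F^{n-1}$. For $\phi\in C_c^\infty(U_{n-1})=C_c^\infty(E^{n-1})$ and $h\in G_{n-1}(F)$, we have
\[
(R(\phi)W')(h)=\int_{E^{n-1}}\phi(x)\psi(ehx)\,dx\cdot W'(h)=\hat\phi(eh)\,W'(h).
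\]
Choose $\phi$ so that $\hat\phi$ restricts on $F^{n-1}$ to the characteristic function of $eK'$. Then $h\mapsto\hat\phi(eh)$ is the characteristic function of $P_{n-1}(F)K'$, and the right-hand side is $W(1)\mathbf 1_{C'K'}(h)$. Take $\xi=\phi*\xi'$ and $C=C'K'$.
\end{proof}

\section{The trace Paley--Wiener theorem}\label{PW}

\subsection{Relative characters}

\begin{definition}
The \emph{relative character} of a $\beta$-distinguished representation $\pi$ is the distribution $I_\pi(f)=\beta(W_{f,\pi})$, $f\in C_c^\infty(G)$.
\end{definition}

For $\pi\in\Tdist$, this is the distribution studied in \cite{Cou}. In an orthonormal basis of the Whittaker model it equals $\sum_W\beta(R(f)W)\overline{W(1)}$, up to a constant fixed by the measures \cite[\S 2.14]{BPPlanch}. The variant $\sum_W\beta(\overline W)(R(f)W)(1)$ is obtained by replacing $f$ with $g\mapsto f((g^c)^{-1})$. Neither this convention nor the measures affect the theorem.

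To a distinguished datum we attach the family $\Pi_\lambda$ of Section~\ref{families} and the subspace
\[
V=\{\lambda\in\C^r:\ \lambda_{\epsilon(i)}=-\lambda_i\text{ for all }i\}.
\]
By (B1), $\Pi_\lambda\in\Tdist$ for imaginary $\lambda\in V$. Since $V$ is defined over $\mathbb R$, a holomorphic function on $V\cap D$ or on $V\cap D^\circ$ is determined by its values at these points.

\begin{lem}\label{strip}
For $\lambda\in V\cap D$, the representation $\Pi_\lambda$ is $\beta$-distinguished, and $I_{\Pi_\lambda}(f)$ is holomorphic in $\lambda$.
\end{lem}

\begin{proof}
On $V\cap D$ we have $|\Re\lambda_i|<1/2$. So $\Pi_\lambda$ is irreducible and generic, and its Whittaker model consists of the functions $W_{f,\Pi_\lambda}$. By Lemmas~\ref{family} and~\ref{conv}, $\beta(W_{f,\Pi_\lambda})$ converges absolutely and is holomorphic. By \eqref{equiv}, the same is true of $\beta(R(h)W_{f,\Pi_\lambda})$ for $h\in H$. The two functions agree for imaginary $\lambda\in V$ by (B2), hence on all of $V\cap D$.
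\end{proof}

\subsection{The theorem}

Call a point $[\tau_1,\dots,\tau_p;\sigma]$ of $\Og$ \emph{unitary} if all the $\tau_i$ are unitary. Unitary points are Zariski dense, and each is the cuspidal support of a generic tempered representation. So $z\in\Zg$ is determined by the function $z\circ\Cs$ on $\Tg$, and we identify the two.

\begin{theo}\label{main}
We have
\[
\bigl\{\rho\in\Tg\mapsto I_{BC_n(\rho)}(f),\ f\in C_c^\infty(G)\bigr\}=\Zg .
\]
Equivalently, base change induces an isomorphism from the space of functions $\pi\in\Tdist\mapsto I_\pi(f)$ onto $\Zg$.
\end{theo}

\begin{proof}
In the first two steps we fix $f\in C_c^\infty(G)$.

\medskip\noindent
\emph{Step 1. There is $z\in\mathfrak Z(G)$ such that $I_{\pi_{\iota(x)}}(f)=z(\iota(x))$ at every unitary point $x$.}

Fix a unitary point $[\tau_1,\dots,\tau_p;\sigma]$. Its component consists of the points $x_s=[\tau_1\nu^{s_1},\dots,\tau_p\nu^{s_p};\sigma]$, $s\in\C^p$. Write $BC_m(\sigma)=\mu_1\times\cdots\times\mu_l$ as in Lemma~\ref{gencusp}. For imaginary $s$, the representation
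\[
\pi(s)=\pi_{\iota(x_s)}=\tau_1\nu^{s_1}\times\tau_1^*\nu^{-s_1}\times\cdots\times\tau_p\nu^{s_p}\times\tau_p^*\nu^{-s_p}\times\mu_1\times\cdots\times\mu_l
\]
lies in $\Tdist$ and does not depend on the order of its factors, all of which are supercuspidal. By Proposition~\ref{key}, $I_{\pi(s)}(f)$ is the restriction to the torus $|y_1|=\dots=|y_p|=1$ of a unique rational function $\Phi$ of the variables $y_i=q_E^{-s_i}$. Let $b\in\C[y_1^{\pm1},\dots,y_p^{\pm1}]$ be its denominator in lowest terms; it divides every other denominator of $\Phi$.

Fix $i$, and consider the points with $\Re s_j=0$ for all $j\neq i$. Proposition~\ref{key}, applied with $\tau_i$ in the first position, shows that $b$ does not vanish at those with $\Re s_i\le0$. Applied with $\tau_i^*$ in the first position, it shows the same for $\Re s_i\ge0$. So $b$ has no zero with $y_i\in\C^\times$ and $|y_j|=1$ for $j\ne i$.

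Suppose that two different powers of $y_i$ occurred in $b$. We could then choose the other $y_j$ on the unit circle so that the coefficients of both powers are non-zero, and $b$ would have a root $y_i\in\C^\times$. This is impossible for every $i$. Hence $b$ is a monomial and $\Phi$ is a Laurent polynomial.

The component is the quotient of $(\C^\times)^p$ by a finite group preserving the compact torus. On that torus $\Phi$ depends only on $x_s$, so $\Phi$ is invariant and descends to a regular function on the component. It is zero on all but finitely many components, by the corresponding property of $W_{f,\pi_x}$ and the first assertion of Proposition~\ref{immersion}. We obtain an element of $\Zg$, and the second assertion lifts it to $z\in\mathfrak Z(G)$.

\medskip\noindent
\emph{Step 2. We have $I_\pi(f)=z(\Cs(\pi))$ for every $\pi\in\Tdist$.}

Write $\pi=\delta_1\times\cdots\times\delta_r$ for a distinguished datum with involution $\epsilon$. Suppose first that every $\delta_i$ is supercuspidal. By (B1) and (B3), $\Cs(\pi)=\iota(x)$ for some $x$, which is necessarily unitary, and Step~1 applies. This covers the case $r=n$, and we proceed by descending induction on $r$.

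After reordering, we may assume that $\delta_1=\St_k(\tau)$ with $k\geq2$, and that $\epsilon(1)\in\{1,2\}$. Put $a=(k-1)/2$. We will use a distinguished datum with more than $r$ terms whose first term is $\tau$. Let $\Pi'_\lambda$, $V'$ and $D^\circ$ be attached to such a datum, and let $J_f$ be given by Proposition~\ref{key}. For imaginary $\lambda\in V'$, the induction hypothesis gives
\[
J_f(\lambda)=I_{\Pi'_\lambda}(f)=z(\Cs(\Pi'_\lambda)).
\]
The outer terms are holomorphic on $V'\cap D^\circ$, so they agree there. Using Proposition~\ref{key} again, we find that
\begin{equation}\label{quot}
I_{\pi'}(f)=z(\Cs(\pi'))
\end{equation}
for every $\beta$-distinguished quotient $\pi'$ of a $\Pi'_\lambda$ with $\lambda\in V'\cap D^\circ$. It remains to choose the datum.

If $\epsilon(1)=1$, then $\delta_1$ is distinguished. Take the datum $(\tau,\St_{k-2}(\tau),\tau,\delta_2,\dots,\delta_r)$, with the two copies of $\tau$ paired, and the point
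\[
\lambda=(-a,0,a,0,\dots,0)\in V'\cap D^\circ .
\]
The second entry of each is omitted if $k=2$. By (R1), $\pi$ is a quotient of $\Pi'_\lambda$, so \eqref{quot} applies to $\pi$.

If $\epsilon(1)=2$, take the datum $(\tau,\St_{k-1}(\tau),\St_{k-1}(\tau^*),\tau^*,\delta_3,\dots,\delta_r)$, with the first term paired with the fourth and the second with the third. For $-\frac12<s<0$, the point
\[
\lambda=(s-a,\ s+\tfrac12,\ -s-\tfrac12,\ a-s,\ 0,\dots,0)
\]
lies in $V'\cap D^\circ$. By (R1), $\Pi'_\lambda$ has the quotient
\[
\pi'=\delta_1\nu^{s}\times\delta_1^*\nu^{-s}\times\delta_3\times\cdots\times\delta_r .
\]
By Lemma~\ref{strip}, $\pi'$ is $\beta$-distinguished and $I_{\pi'}(f)$ is continuous at $s=0$. So \eqref{quot} applies to $\pi'$, and letting $s$ tend to $0$ proves the claim for $\pi$.

By (B3), Step~2 says that $I_{BC_n(\rho)}(f)=(\iota^*z)(\Cs(\rho))$ for all $\rho\in\Tg$. This is one inclusion.

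\medskip\noindent
\emph{Step 3. Every element of $\Zg$ is obtained.}

By \eqref{support} and Lemma~\ref{family}, applied to supercuspidal $\delta_i$, the functions $x\mapsto W_{f,\pi_x}(1)$ belong to $\mathfrak Z(G)$. They form an ideal by \eqref{equiv}, and they have no common zero. By the Nullstellensatz on each component, they exhaust $\mathfrak Z(G)$. (This recovers the case of $\mathrm{GL}_n$ in \cite[\S 2.4]{BPHerm}.)

By Proposition~\ref{immersion}, any element of $\Zg$ can therefore be written $\iota^*z$, where $z(x)=W_{f,\pi_x}(1)$ for some $f$. If $f$ is left invariant under a compact-open subgroup $K$, then all the $W_{f,\pi_x}$ are right $K$-invariant. Let $\xi$ and $C$ be given by Lemma~\ref{local} for $K\cap P_n(E)$, and put $f'=\mathrm{vol}(C)^{-1}\,\xi*f$. For $\rho\in\Tg$ and $\pi=BC_n(\rho)$, we get from \eqref{equiv} and (B3)
\[
I_\pi(f')=\mathrm{vol}(C)^{-1}\beta(R(\xi)W_{f,\pi})=W_{f,\pi}(1)=(\iota^*z)(\Cs(\rho)).
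\]
This is the other inclusion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} M. Asgari, J. W. Cogdell and F. Shahidi, \emph{Local transfer and reducibility of induced representations of $p$-adic groups of classical type}, arXiv:1412.6191.

\bibitem{Ber} J. Bernstein, \emph{Le ``centre'' de Bernstein} (r\'edig\'e par P. Deligne), in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 1--32.

\bibitem{BDK} J. Bernstein, P. Deligne and D. Kazhdan, \emph{Trace Paley--Wiener theorem for reductive $p$-adic groups}, J. Analyse Math. 47 (1986), 180--192.

\bibitem{BZ} J. Bernstein and A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups I}, Ann. Sci. \'Ec. Norm. Sup\'er. 10 (1977), 441--472.

\bibitem{BPPlanch} R. Beuzart-Plessis, \emph{Plancherel formula for $\mathrm{GL}_n(F)\backslash\mathrm{GL}_n(E)$ and applications to the Ichino--Ikeda and formal degree conjectures for unitary groups}, Invent. Math. 225 (2021), 159--297.

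\bibitem{BPHerm} R. Beuzart-Plessis, \emph{Multiplicities and Plancherel formula for the space of nondegenerate Hermitian matrices}, J. Number Theory 230 (2022); arXiv:2008.05036.

\bibitem{CS} W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. 41 (1980), 207--231.

\bibitem{CPS} J. W. Cogdell and I. I. Piatetski-Shapiro, \emph{Derivatives and $L$-functions for $\mathrm{GL}_n$}, in Representation theory, number theory, and invariant theory, Progr. Math. 323, 2017, 115--173.

\bibitem{Cou} J. Coutens, \emph{A trace Paley--Wiener theorem for $\mathrm{GL}_n(F)\backslash\mathrm{GL}_n(E)$, with $E/F$ a quadratic extension of non-Archimedean local fields}, arXiv:2610.15432.

\bibitem{GGP} W. T. Gan, B. H. Gross and D. Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012), 1--109.

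\bibitem{GK} I. M. Gelfand and D. Kazhdan, \emph{Representations of the group $\mathrm{GL}(n,K)$ where $K$ is a local field}, in Lie groups and their representations, Halsted, 1975, 95--118.

\bibitem{JS} H. Jacquet and J. Shalika, \emph{The Whittaker models of induced representations}, Pacific J. Math. 109 (1983), 107--120.

\bibitem{Kon} T. Konno, \emph{Twisted endoscopy and the generic packet conjecture}, Israel J. Math. 129 (2002), 253--289.

\bibitem{LM} E. Lapid and Z. Mao, \emph{A conjecture on Whittaker--Fourier coefficients of cusp forms}, J. Number Theory 146 (2015), 448--505.

\bibitem{Mat} N. Matringe, \emph{Distinguished generic representations of $\mathrm{GL}(n)$ over $p$-adic fields}, Int. Math. Res. Not. (2011), no. 1, 74--95.

\bibitem{MatBC} N. Matringe, \emph{Local distinction, quadratic base change and automorphic induction for $\mathrm{GL}_n$}, arXiv:2108.03017.

\bibitem{Moe} C. M\oe glin, \emph{Classification et changement de base pour les s\'eries discr\`etes des groupes unitaires $p$-adiques}, Pacific J. Math. 233 (2007), 159--204.

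\bibitem{Moe2} C. M\oe glin, \emph{Paquets stables des s\'eries discr\`etes accessibles par endoscopie tordue; leur param\`etre de Langlands}, Contemp. Math. 614 (2014); arXiv:1212.5433.

\bibitem{Mok} C. P. Mok, \emph{Endoscopic classification of representations of quasi-split unitary groups}, Mem. Amer. Math. Soc. 235 (2015), no. 1108.

\bibitem{Off} O. Offen, \emph{On local root numbers and distinction}, J. Reine Angew. Math. 652 (2011), 165--205.

\bibitem{Oi} M. Oi, \emph{Simple supercuspidal $L$-packets of quasi-split classical groups}, arXiv:1805.01400.

\bibitem{Rod} F. Rodier, \emph{Whittaker models for admissible representations of reductive $p$-adic split groups}, Proc. Sympos. Pure Math. 26 (1973), 425--430.

\bibitem{Sha} F. Shahidi, \emph{A proof of Langlands' conjecture on Plancherel measures; complementary series for $p$-adic groups}, Ann. of Math. 132 (1990), 273--330.

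\bibitem{Wang} X. Wang, \emph{On the Flicker--Asai periods for principal series representations}, arXiv:2612.19897.

\bibitem{Zel} A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II. On irreducible representations of $\mathrm{GL}(n)$}, Ann. Sci. \'Ec. Norm. Sup\'er. 13 (1980), 165--210.

\end{thebibliography}

\end{document}
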